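# Positivity enforces the work fluctuation relation for Fokker–Planck equations with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokker–Planck equations whose drift and diffusion terms carry different memory kernels are used to model violations of fluctuation relations. We show that such an equation has nonnegative solutions in every force field if and only if the kernels are proportional and the solutions are mixtures of ordinary Fokker–Planck propagators over an operational time. Positivity alone therefore implies the fluctuation-dissipation relation and the conventional work fluctuation relation. For non-proportional kernels, the negative mass produced by periodic potentials grows at least linearly with their depth. Constant forces are exceptional, and we find all pairs of fractional orders that they admit. For the superdiffusive equation with ordinary drift we derive the long-time fluctuation ratio from the exact solution. At fixed work it is negative, contrary to the prediction of the Galilean approximation, and it has a transition at anomaly index 3/2.

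## 1. Introduction

Fluctuation relations compare the probabilities of positive and negative work in a driven system [1,2]. For a Brownian particle pulled by a constant force, the probability density function (PDF) of the work obeys the transient fluctuation relation (TFR) $p(W,t)=e^{\beta_0W}p(-W,t)$, where $\beta_0$ is the inverse temperature. When diffusion is anomalous [3], this conventional form can fail [4]. For Gaussian processes its validity is tied to the fluctuation-dissipation relation of the first kind (FDR1), which connects the drift with the force-free mean square displacement (MSD) [5].

Dieterich, Klages and Chechkin [6] examined three non-Gaussian examples given by time-fractional Fokker–Planck equations (FFPEs). Their type C has the same memory in both terms and obeys the conventional TFR. Types A (superdiffusive) and B (subdiffusive) have memory only in the diffusion term. For these two, anomalous TFRs were calculated from an approximation, the force-free propagator shifted by the mean drift. The authors asked how good this approximation is, whether a superdiffusive FFPE can preserve FDR1, what happens in general force fields, and how far the Gaussian theory extends.

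These questions depend on whether the solutions are PDFs at all. Cairoli, Klages and Baule [7] showed that the shifted propagator solves a different equation, and found negative values by plotting the exact type B solution for one value of the index. Metzler and Sokolov [8] argued that the type A equation is positive in arbitrary force fields. For equations with a single kernel, Sokolov showed that superdiffusive solutions need not be PDFs [9] and gave a sufficient condition for positivity [10]. This condition was developed further in [11,12].

Here we treat two arbitrary kernels. Our main result is a necessary and sufficient condition for positivity in all force fields, which forces FDR1 and the conventional TFR. It follows from a lower bound on the negative mass, which also disproves the positivity claim for type A in [8]. The derivation uses the Lifson–Jackson formula for periodic potentials [13] at a frequency-dependent temperature, a notion used for fluctuation relations in [14].

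Section 2 determines when the equations are positive, first for constant forces and then for general ones. Section 3 derives the fluctuation relations, including those of types A and B without the Galilean approximation. Section 4 concludes. Standard facts and contour estimates are collected in two appendices.

## 2. Fokker–Planck equations with two memory kernels

We first define the equations and their negative mass. We then solve them for constant forces and bound the negative mass in periodic potentials. Together, these two calculations give the general criterion.

### 2.1. Definition and properties

Let the force $F(x)=-U'(x)$ be smooth and bounded, with bounded derivatives. We study

$$\partial_t f=-\partial_x\big[F(x)\,\hat\mu f\big]+\partial_x^2\,\hat\kappa f,\qquad f(x,0|y)=\delta(x-y).\tag{1}$$

Here $\hat\mu$ and $\hat\kappa$ are convolutions in time that do not depend on the force. We assume only that their Laplace symbols $\mu(s)$ and $\kappa(s)$ are positive and continuously differentiable for $s>0$. Equation (1) is understood through its Laplace transform,

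$$s\tilde f-\delta(x-y)=-\mu(s)\,\partial_x(F\tilde f)+\kappa(s)\,\partial_x^2\tilde f .\tag{2}$$

We use the combinations

$$\beta(s)=\frac{\mu(s)}{\kappa(s)},\qquad \phi(s)=\frac{s}{\mu(s)},\qquad \psi(s)=\frac{s}{\kappa(s)}=\beta(s)\phi(s).\tag{3}$$

The function $\beta$ is a frequency-dependent inverse temperature. The FFPEs correspond to

$$\mu(s)=\mu_0s^{1-\gamma},\qquad \kappa(s)=Ks^{1-\alpha},\qquad \alpha,\gamma>0,\tag{4}$$

so that $\beta\propto s^{\alpha-\gamma}$ and $\phi\propto s^\gamma$. Type A has $\gamma=1<\alpha<2$, type B has $\alpha<1=\gamma$, and type C has $\alpha=\gamma<1$.

Let $g_b(x,u|y)$ be the propagator of the ordinary equation $\partial_ug=-\partial_x(Fg)+b^{-1}\partial_x^2g$. At fixed $s$, Eq. (2) is its resolvent equation with $b=\beta(s)$. Hence

$$\tilde f(x,s|y)=\frac{\phi(s)}{s}\int_0^\infty e^{-u\phi(s)}\,g_{\beta(s)}(x,u|y)\,du .\tag{5}$$

This function is positive and continuous in $x$, with integral $1/s$. It is the only solution among finite signed measures, as one sees by testing a difference of two solutions against bounded solutions of the backward resolvent equation.

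The inverse transform of (5) has total mass one but may change sign. We define the **negative mass** $m[U]$ as the supremum, over $y$ and $t$, of the mass of the negative part of $f(\cdot,t|y)$. Null sets of times are ignored. We set $m[U]=\infty$ if (5) is not the transform of a family of signed measures of uniformly bounded total variation.

We call the equation **positive** in the field $F$ if $m[U]=0$. This holds exactly when $\tilde f(x,s|y)$ is completely monotone in $s$ for all $x$ and $y$ (Appendix A).

### 2.2. Positivity for constant forces

For constant $F>0$ and $y=0$ the solution of (2) is

$$\tilde f(x,s)=N(s)\,e^{-\lambda_\pm(s)|x|}\quad(\pm x\ge0),\qquad N=\frac1s\Big(\frac1{\lambda_+}+\frac1{\lambda_-}\Big)^{-1},\tag{6}$$

with $\lambda_\pm=\frac12\big(\sqrt{F^2\beta^2+4\psi}\mp F\beta\big)$. The decay rates satisfy

$$\lambda_-=F\beta+\lambda_+,\qquad \frac1{\lambda_+}=\frac F\phi+\frac1{\lambda_-}.\tag{7}$$

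**Necessary condition:** A positive completely monotone function is nonincreasing and log-convex. Since $\lambda_\pm=-\lim_{x\to\pm\infty}|x|^{-1}\log\tilde f$, positivity requires both rates to be nondecreasing and concave. In particular,

$$1\le\frac{\lambda_\pm(s_2)}{\lambda_\pm(s_1)}\le\frac{s_2}{s_1}\qquad(s_1<s_2).\tag{8}$$

**Sufficient condition:** Suppose that $\beta$ and $\phi$ are complete Bernstein functions (CBFs, see Appendix A). We solve (7) by the continued fraction

$$l_0=0,\qquad l_{n+1}=\Big(\frac F\phi+\frac1{F\beta+l_n}\Big)^{-1}.$$

Each $l_n$ is a CBF. The sequence increases and is bounded by $\phi/F$. Its limit is the positive root of $l(l+F\beta)=\psi$, which is $\lambda_+$. Thus $\lambda_+$, $\lambda_-$ and $sN$ are CBFs. Both factors in (6) are then completely monotone, so the equation is positive for every constant force.

**Fractional equations:** For the kernels (4) the two conditions coincide. If $\alpha\ne2\gamma$, then $\beta/\phi\to\infty$ either as $s\to0$ or as $s\to\infty$. In that limit

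$$\lambda_+\sim\phi/F\propto s^\gamma,\qquad \lambda_-\sim F\beta\propto s^{\alpha-\gamma}.$$

If $\alpha=2\gamma$, both rates are exactly proportional to $s^\gamma$. In either case (8) requires $\gamma$ and $\alpha-\gamma$ to lie in $[0,1]$, and then $\phi$ and $\beta$ are CBFs. Therefore *the FFPE is positive in a given constant force $F\neq0$ if and only if*

$$\gamma\le1\quad\text{and}\quad\gamma\le\alpha\le\gamma+1.\tag{9}$$

Types A and C satisfy (9). Type B violates it for every $0<\alpha<1$.

### 2.3. Negative mass in periodic potentials

Let $V$ be smooth with period one, and put

$$U(x)=V(x/\ell),\qquad Z(b)=\int_0^1e^{bV(z)}dz\int_0^1e^{-bV(z)}dz .$$

We take $y=0$, calculate the transform of the mass outside an interval, and ask how fast this transform can vary with $s$.

**Spatial decay:** Set $q=e^{\beta U}\tilde f$ and $j=e^{-\beta U}\partial_xq$. For $x\ne0$, Eq. (2) becomes

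$$\partial_x\begin{pmatrix}q\\ j\end{pmatrix}=\begin{pmatrix}0&e^{\beta U}\\ \psi e^{-\beta U}&0\end{pmatrix}\begin{pmatrix}q\\ j\end{pmatrix}.$$

The matrix is traceless, so the transfer matrix $\mathsf T$ over one period has determinant one. In the expansion of $\mathsf T$ in iterated integrals, all terms have nonnegative entries and the odd terms have zero trace. The second-order term has trace

$$\ell^2\psi\int_{0<z_1<z_2<1}2\cosh\big(\beta[V(z_2)-V(z_1)]\big)\,dz_1dz_2=\ell^2\psi Z(\beta).$$

Hence $\operatorname{tr}\mathsf T>2$, and $\operatorname{tr}\mathsf T=2+\ell^2\psi Z(\beta)+O(\ell^4)$ at fixed $s$. The eigenvalues are therefore $e^{\pm\ell\lambda_\ell}$ with $\lambda_\ell>0$, and

$$\lim_{\ell\to0}\lambda_\ell(s)=\lambda(s):=\sqrt{\psi(s)Z(\beta(s))}.\tag{10}$$

This is the Lifson–Jackson formula [13] at inverse temperature $\beta(s)$.

Because $\tilde f$ is integrable, only the decaying Floquet solution occurs on each half-line. Thus $\tilde f(x\pm\ell,s)=e^{-\ell\lambda_\ell}\tilde f(x,s)$ for $\pm x>0$. If $L$ is a positive multiple of $\ell$, normalization gives the exact identity

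$$G(s):=s\int_{|x|>L}\tilde f(x,s)\,dx=e^{-L\lambda_\ell(s)}.\tag{11}$$

**Variation with frequency:** Suppose that $m=m[U]$ is finite. The mass $P(t)$ in the region $|x|>L$ lies between $-m$ and $1+m$. We differentiate $G(s)=s\int_0^\infty e^{-st}P(t)\,dt$ and use $\int_0^\infty(1-\tau)e^{-\tau}d\tau=0$ to obtain

$$sG'(s)=\int_0^\infty(1-\tau)e^{-\tau}\Big[P(\tau/s)-\frac12\Big]d\tau .$$

Since $\int_0^\infty|1-\tau|e^{-\tau}d\tau=2/e$, it follows that

$$|G(s_2)-G(s_1)|\le\frac{1+2m}{e}\,\Big|\log\frac{s_2}{s_1}\Big|.\tag{12}$$

**Lower bound:** Let $m_*=\liminf_{\ell\to0}m[V(\cdot/\ell)]$. If $m_*$ is finite, choose periods $\ell\to0$ along which it is attained, and multiples of them that converge to any prescribed $L>0$. By (10) and (11), inequality (12) holds for $e^{-L\lambda(s)}$ with $m_*$ in place of $m$. Hence

$$L\,|s\lambda'(s)|\,e^{-L\lambda(s)}\le\frac{1+2m_*}{e}.$$

Choosing $L=1/\lambda(s)$ gives, *for all kernels, every smooth periodic $V$ and every $s>0$,*

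$$\boxed{\;1+2\liminf_{\ell\to0}m[V(\cdot/\ell)]\;\ge\;\frac12\,\Big|s\frac{d}{ds}\log\big[\psi(s)Z(\beta(s))\big]\Big|\;}\tag{13}$$

The factor $1/2$ cannot be increased. For $V=0$ and $\kappa=K/s$, Eq. (1) is the wave equation, $m=0$, and equality holds.

### 2.4. Positivity in arbitrary force fields

**Dependence on the depth:** Fix a shape $V$ with $\max V-\min V=1$. Let $m_*(E)$ be the lower limit in (13) for the potential $EV$ of depth $E$. Then

$$1+2m_*(E)\ge\frac12\Big|\frac{s\psi'}{\psi}+E\,s\beta'\,(\log Z)'(E\beta)\Big|.\tag{14}$$

The quantity $(\log Z)'(b)$ is the difference between the averages of $V$ with weights $e^{bV}$ and $e^{-bV}$. It tends to one as $b\to\infty$. Consequently

$$\liminf_{E\to\infty}\frac{m_*(E)}E\ge\frac14\sup_{s>0}|s\beta'(s)|.\tag{15}$$

Any frequency dependence of the temperature thus produces arbitrarily large negative mass. A single value of $s$ with $\beta'(s)\neq0$ suffices, so regularizing the kernels at high frequencies does not help.

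**The criterion:** Suppose that (1) is positive in every force field. By (15), $\beta$ is a constant $\beta_0$. Letting $F\to\infty$ in (6) gives, for $u>0$,

$$F\tilde f(Fu,s)\longrightarrow\tilde h(u,s):=\frac{\phi(s)}s\,e^{-u\phi(s)}.$$

As a pointwise limit of completely monotone functions, $\tilde h$ is completely monotone. Its integral over $u$ is $1/s$. By Appendix A it is the transform of a family of probability measures $h(du,t)$ on $(0,\infty)$. Inverting (5) now yields

$$f(x,t|y)=\int_0^\infty g_{\beta_0}(x,u|y)\,h(du,t).\tag{16}$$

Conversely, every such mixture is nonnegative. This proves our main result:

> *Equation (1) is positive in every force field if and only if $\mu(s)=\beta_0\kappa(s)$ for a constant $\beta_0$ and its solutions have the form (16), with probability measures $h(\cdot,t)$ that do not depend on the force.*

For a single kernel, the decomposition (16) and its sufficiency are due to Sokolov [10]; see also [11]. We have shown that it is necessary, and that the use of a single kernel is itself a consequence of positivity.

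**Fractional equations:** For (4) we have $s\psi'/\psi=\alpha$ and $s\beta'=(\alpha-\gamma)\beta$. If $\alpha\ne\gamma$, then $\beta$ takes all positive values, and (14) gives $m_*(E)=\infty$ for every $E>0$.

The rescaling $x\to x/\ell$, $t\to t/\ell^{2/\alpha}$ in (1) shows that

$$m[EV(\cdot/\ell)]=m\big[E\ell^{-2(\alpha-\gamma)/\alpha}V\big].$$

For type A we conclude that

$$m[EV(\cdot/\ell)]\to\infty\qquad\text{whenever}\qquad E\,\ell^{-2(\alpha-1)/\alpha}\to\infty .\tag{17}$$

Short periods are therefore not essential. Every nonconstant smooth periodic potential destroys the positivity of type A once it is deep enough. Since $2(\alpha-1)/\alpha<1$, the same happens at any fixed force amplitude $E/\ell$, however small, once the period is long enough. The positivity asserted in [8] holds for constant forces by (9), but fails in general.

## 3. Work fluctuation relations

### 3.1. Conventional fluctuation relation

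For a constant force $F>0$ the work is $W=Fx$, with PDF $p(W,t)=f(W/F,t)/F$. The fluctuation ratio is

$$\mathsf R(W,t)=\log\frac{p(W,t)}{p(-W,t)},\qquad W>0.$$

Equations (6) and (7) give

$$\tilde p(-W,s)=e^{-\beta(s)W}\tilde p(W,s),\tag{18}$$

an identity noted for types A, B and C in [6]. Hence the conventional TFR, $\mathsf R=\beta_0W$ at all times, holds exactly when $\beta\equiv\beta_0$.

By (2), the mean displacement has transform $F\mu/s^2$ and the force-free MSD has transform $2\kappa/s^2$. So FDR1, $\langle x\rangle=\beta_0F\langle x^2\rangle_0/2$, is equivalent to the same condition. With Section 2.4 we arrive at

$$\text{positivity in all fields}\ \Longrightarrow\ \big[\,\mu=\beta_0\kappa\iff\text{FDR1}\iff\text{conventional TFR}\,\big].\tag{19}$$

The first arrow cannot be reversed, as $\alpha=\gamma>1$ in (9) shows. Type A shows that positivity for all constant forces would not suffice as its hypothesis.

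The conclusion extends to nonuniform fields. Detailed balance for $g_{\beta_0}$ and Eq. (16) give

$$f(x,t|y)=e^{\beta_0[U(y)-U(x)]}f(y,t|x).$$

Let the particle start from a normalizable Boltzmann density in a potential $U_0$ and evolve in $U_0-Fx$. The joint density of its initial and final positions at $(y,x)$ is then $e^{\beta_0F(x-y)}$ times that at $(x,y)$. Thus the work $W=F(x-y)$ obeys the conventional TFR for every equation (1) that is positive in all fields.

### 3.2. Superdiffusion and FDR1

Assume FDR1, and positivity for just one constant force $F>0$. For $s\le1$, Eqs. (7) and (8) give

$$\phi(s)\ge F\lambda_+(s)\ge Fs\lambda_+(1).$$

Therefore $\kappa=s/(\beta_0\phi)$ stays bounded as $s\to0$. The transform of the force-free MSD is then $O(s^{-2})$, which is incompatible with $\langle x^2\rangle_0/t\to\infty$. Hence *no equation of the form (1) is superdiffusive, obeys FDR1 and is positive in a nonzero constant force.* This extends the observation of [9] to arbitrary kernels.

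The obstruction disappears if the memory may depend on the force. For $1<\alpha<2$ and constant $F$, consider the fractional telegraph equation [15] with an added drift,

$$\partial_t^\alpha f+\beta_0|F|\sqrt K\,\partial_t^{\alpha/2}f=K\big(\partial_x^2-\beta_0F\partial_x\big)f,\tag{20}$$

with Caputo derivatives and $\partial_tf(x,0)=0$. For $F\ge0$ its solution is (6) with

$$\lambda_+=s^{\alpha/2}/\sqrt K,\qquad \lambda_-=\lambda_++\beta_0F.$$

Both rates are CBFs, so the solution is positive. Their difference is constant, so the conventional TFR is exact. The force-free MSD is $2Kt^\alpha/\Gamma(1+\alpha)$. The mean has transform $\beta_0F/(s\lambda_+\lambda_-)$, so FDR1 holds to first order in $F$.

### 3.3. Exact relations for types A and B

Let $\gamma=1$ and $v=\mu_0F$. We measure time in units of $t_0=(K/v^2)^{1/(2-\alpha)}$, length in units of $vt_0$ and work in units of $Fvt_0$. Then $W=x$, and (6) becomes

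$$\tilde p(\pm W,s)=\frac{e^{-W\lambda_\pm}}{Q},\qquad Q=\sqrt{1+4s^{2-\alpha}},\qquad \lambda_+=\frac{2s}{1+Q},\qquad\lambda_-=\lambda_++s^{\alpha-1}.\tag{21}$$

**Type B FFPE:** Fix $W>0$. The function $\tilde p(-W,s)$ is analytic for $\operatorname{Re}s>0$ and decays there like a stretched exponential, since $\lambda_-\sim s^{\alpha/2}$ at infinity. Its inverse is thus continuous and grows more slowly than any exponential. Because of the factor $e^{-Ws^{\alpha-1}}$, the transform and all its derivatives tend to zero as $s\downarrow0$.

Suppose that $p(-W,t)$ did not change sign for $t>t_1$. Monotone convergence would give, for every $n$,

$$\int_{t_1}^\infty t^n|p(-W,t)|\,dt=\Big|\int_0^{t_1}t^np(-W,t)\,dt\Big|\le Ct_1^n .$$

This forces $p(-W,t)=0$ for $t>t_1$. The transform would then be entire with vanishing Taylor series, contradicting (21).

Hence *for every $0<\alpha<1$ and $W>0$, the function $p(-W,t)$ takes both signs at arbitrarily late times.* This strengthens the finding of [7]. Type B has no fluctuation ratio in the probabilistic sense, even asymptotically.

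**Type A FFPE:** Here $p$ is a PDF by (9). Put $\nu=\alpha-1$. The factor $e^{-Ws^\nu}$ in (18) is the transform of a one-sided stable density, so

$$p(-W,t)=\int_0^t\frac{\nu W}{\tau^{1+\nu}}\,M_\nu\Big(\frac W{\tau^\nu}\Big)\,p(W,t-\tau)\,d\tau,\tag{22}$$

where $M_\nu$ is the Mainardi function of Appendix A. This is the exact TFR of type A. The usual exponential suppression of negative work is replaced by a random delay. In particular, $\int_0^\infty p(W,t)\,dt=\int_0^\infty p(-W,t)\,dt=1$.

### 3.4. Long-time asymptotics for type A

The limits below follow from (21) by the calculations in Appendix B.

**Work distribution:** As $t\to\infty$,

$$\frac{W-t}{t^{1/(3-\alpha)}}\ \to\ Y\quad\text{in distribution},\qquad \langle e^{sY}\rangle=\exp(s^{3-\alpha})\quad(s\ge0).\tag{23}$$

The packet is thus a totally skewed stable law of index $3-\alpha$, as also occurs for biased continuous time random walks [16]. It leaves an algebraic wake. Uniformly for $0<w\le w_0<1$,

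$$p(wt,t)\sim\frac{2-\alpha}{\Gamma(\alpha-1)}\,\frac{2-(\alpha-1)w}{(1-w)^{4-\alpha}}\;t^{\alpha-3}.\tag{24}$$

The probability of negative work also decays algebraically,

$$\operatorname{Prob}(W<0)\sim\frac{t^{\alpha-2}}{\Gamma(\alpha-1)}.\tag{25}$$

The Galilean approximation has the form $p_G=t^{-\alpha/2}\Phi\big((W-t)/t^{\alpha/2}\big)$ with a fixed PDF $\Phi$. For $1<\alpha<2$ we can choose $\eta$ with $1/(3-\alpha)<\eta<\alpha/2$. The probability of $|W-t|\le t^\eta$ then tends to one under $p$ and to zero under $p_G$. Therefore

$$\lim_{t\to\infty}\int|p(W,t)-p_G(W,t)|\,dW=2.\tag{26}$$

The error tends to the largest value possible, although $p$ and $p_G$ have the same mean and variance.

**Small work:** For every $C>0$, uniformly in $0<W\le Ct^{\alpha-1}$,

$$e^{-\mathsf R(W,t)}-1\sim\frac{\Gamma(\alpha)}{2(2-\alpha)}\,W\,t^{3-2\alpha}\,M_{\alpha-1}\big(W/t^{\alpha-1}\big).\tag{27}$$

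The right-hand side is positive. At late times the work $-W$ is thus more probable than $W$ throughout this growing window, although the mean work is $t>0$. At fixed $W$,

$$\mathsf R(W,t)\sim\begin{cases}-(3-2\alpha)\log t,&1<\alpha<3/2,\\[2pt] -\log(1+W/2),&\alpha=3/2,\\[2pt] -\dfrac{\Gamma(\alpha)}{2\Gamma(3-\alpha)}\,W\,t^{3-2\alpha},&3/2<\alpha<2.\end{cases}\tag{28}$$

The Galilean approximation instead gives a positive limiting slope [6]. That result describes the Galilean invariant equation of [7], which $p_G$ solves exactly.

**Large work:** For $w>0$, $w\ne1$,

$$\lim_{t\to\infty}\frac{\mathsf R(wt,t)}t=r(w):=I_-(w)-I_+(w)>0,\qquad I_\pm(w)=\sup_{s>0}\,[w\lambda_\pm(s)-s].\tag{29}$$

Positive work is favoured again on this scale. The rate function $I_+$ vanishes on the whole interval $0<w\le1$, and

$$r(w)\sim\begin{cases}(2-\alpha)(\alpha-1)^{\frac{\alpha-1}{2-\alpha}}\;w^{\frac1{2-\alpha}},&w\to0,\\[3pt] (\alpha/2)^{\frac{2(\alpha-1)}{2-\alpha}}\;w^{\frac\alpha{2-\alpha}},&w\to\infty.\end{cases}\tag{30}$$

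The large-work exponent agrees with that of [6]. The prefactor is smaller by the factor $\alpha$.

## 4. Summary and outlook

For Fokker–Planck equations with two force-independent memory kernels, positivity in all force fields leaves only the mixtures (16). These satisfy FDR1 and the conventional TFR, and they cannot be superdiffusive. Every violation of FDR1 produces negative mass in periodic potentials, at a rate bounded below by (15).

Anomalous TFRs remain possible if only constant forces are allowed. Among fractional equations, the admissible ones are exactly those satisfying (9). This excludes type B and includes type A, whose exact TFR is the delay relation (22). Its long-time fluctuation ratio at fixed work has the opposite sign to the Galilean prediction.

Our results concern equations of the form (1). They do not restrict generalized Langevin equations, Lévy walks, or equations whose memory is transported with the flow [7]. Equation (20) shows that force-dependent memory can reconcile superdiffusion with the conventional TFR in a constant field. We have not determined whether it has a positive extension to nonuniform fields.

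## Appendix A. Completely monotone, Bernstein and Mainardi functions

We use the following facts from [17], chapters 1–3, 6 and 7.

- A function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a nonnegative measure. This class is closed under sums, products and finite pointwise limits.
- A CBF has the form $g(s)=a+bs+\int_0^\infty(1-e^{-su})n(u)\,du$, with $a,b\ge0$ and $n$ completely monotone. Examples are $s^\nu$ with $0\le\nu\le1$.
- CBFs are closed under sums, positive multiples and finite pointwise limits. If $g_1,g_2$ are nonzero CBFs, so is $(1/g_1+1/g_2)^{-1}$, because the reciprocals of nonzero CBFs are exactly the nonzero Stieltjes functions.
- If $g$ is a CBF, then $g(s)/s$ and $e^{-cg(s)}$, $c\ge0$, are completely monotone.

Let $\tilde f(x,s)$ be continuous in $x$, with integral $1/s$. If it is the transform of a family of probability measures, its averages over short intervals are completely monotone, and so is their limit $\tilde f(x,\cdot)$. Conversely, if every $\tilde f(x,\cdot)$ is completely monotone, the representing measures define a nonnegative measure in $(x,t)$. Its time marginal has transform $1/s$ and is therefore Lebesgue measure. Disintegration gives probability measures $f(dx,t)$ for almost every $t$.

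For $0<\nu<1$ the Mainardi function is

$$M_\nu(\xi)=\sum_{n\ge0}\frac{(-\xi)^n}{n!\,\Gamma(1-\nu-\nu n)}.$$

It is strictly positive for $\xi\ge0$, and $\nu Wt^{-1-\nu}M_\nu(W/t^\nu)$ has Laplace transform $e^{-Ws^\nu}$ [18].

## Appendix B. Inversion of the type A solution

Put $\nu=\alpha-1$ and $\rho=2-\alpha$. Choose $\theta>\pi/2$ with $\rho\theta\le\pi/2$ and $\alpha\theta<\pi$. Then also $\nu\theta<\pi/2$.

In the sector $|\arg s|\le\theta$ we have $\operatorname{Re}Q^2\ge1$, hence $\operatorname{Re}Q\ge1$. It follows that

$$|Q^{-1}-1|\le2|s|^\rho,\qquad|\lambda_+|\le|s|,\qquad|s-\lambda_+|\le|s|^{1+\rho}.\tag{B.1}$$

As $s\to0$, we have $Q^{-1}-1\sim-2s^\rho$ and $s-\lambda_+\sim s^{1+\rho}$. As $|s|\to\infty$, we have $\lambda_\pm=s^\nu(Q\mp1)/2\sim s^{\alpha/2}$, so (21) decays like a stretched exponential in the sector.

The inversion contour can thus be moved to the rays $\mathcal C=\{\arg s=\pm\theta\}$. On these rays $|\arg\lambda_+|\le\theta$. With $c=|\cos\theta|$ this gives

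$$\operatorname{Re}s=-c|s|,\qquad\operatorname{Re}\lambda_+\ge-c|s|.\tag{B.2}$$

We use Hankel's formula $\frac1{2\pi i}\int_{\mathcal C}e^{az}z^k\,dz=a^{-1-k}/\Gamma(-k)$, valid for $a>0$ and $k>-1$.

**The wake:** For $w<1$ the integral of $e^{(1-w)z}$ over $\mathcal C$ vanishes. Substituting $s=z/t$, we may therefore write

$$t^{1+\rho}p(wt,t)=\frac1{2\pi i}\int_{\mathcal C}e^z\,t^\rho\big[\tilde p(wt,z/t)-e^{-wz}\big]dz .$$

By (B.1) and (B.2) the integrand is bounded by $(2|z|^\rho+|z|^{1+\rho})e^{-c(1-w)|z|}$. At each $z$ it converges, uniformly in $0<w\le w_0$, to $e^{(1-w)z}(-2z^\rho+wz^{1+\rho})$. Dominated convergence gives the limit

$$-\frac{2(1-w)^{-1-\rho}}{\Gamma(-\rho)}+\frac{w(1-w)^{-2-\rho}}{\Gamma(-1-\rho)}=\frac{\rho}{\Gamma(\nu)}\,\frac{2-\nu w}{(1-w)^{2+\rho}},$$

which is (24).

**Negative work:** On $\mathcal C$ we have $|\arg\lambda_-|\le\alpha\theta/2<\pi/2$ and $|\lambda_-|\ge|s|^\nu$. We can thus integrate over the work inside the contour integral:

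$$\operatorname{Prob}(W<0)=\frac1{2\pi i}\int_{\mathcal C}e^{st}s^{-\nu}\frac{2}{Q(1+Q)}\,ds .$$

The last fraction is bounded by one in modulus and tends to one as $s\to0$. Substituting $s=z/t$ gives (25).

**The packet:** For $x>0$, the transform of $\operatorname{Prob}(W>x)$ is $1/s$ times

$$\tfrac12(1+Q^{-1})\,e^{-x\lambda_+}.$$

By Section 2.2, $Q^{-1}=N$ and $e^{-x\lambda_+}$ are completely monotone. The displayed function equals one at $s=0$, so it is $\langle e^{-s\Theta_x}\rangle$ for a random variable $\Theta_x\ge0$. Hence $\operatorname{Prob}(W>x)=\operatorname{Prob}(\Theta_x\le t)$. Both sides are continuous in $t$ because the transform decays rapidly on vertical lines.

The expansion $s-\lambda_+\sim s^{1+\rho}$ holds on the imaginary axis. The characteristic function of $(x-\Theta_x)/x^{1/(1+\rho)}$ therefore converges to that of $Y$ as $x\to\infty$. Taking $x=t+ut^{1/(1+\rho)}$ gives $\operatorname{Prob}(W>x)\to\operatorname{Prob}(Y>u)$, which is (23).

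**Small work:** Put $W=\xi t^\nu$ with $0<\xi\le C$. Equation (18) gives

$$\frac t\xi\big[p(-W,t)-p(W,t)\big]=\frac1{2\pi i}\int_{\mathcal C}e^z\,\tilde p(W,z/t)\,\frac{e^{-\xi z^\nu}-1}{\xi}\,dz .$$

For large $t$ we have $W\le t/2$, and the integrand is bounded by $|z|^\nu e^{-c|z|/2}$. At each $z$, $\tilde p(W,z/t)\to1$ uniformly in $\xi$. The right-hand side thus converges uniformly to $\nu M_\nu(\xi)$, which is bounded away from zero on $[0,C]$.

By (24), $p(W,t)\sim2\rho\,t^{-1-\rho}/\Gamma(\nu)$ in the same range. Division gives (27), and $M_\nu(0)=1/\Gamma(2-\alpha)$ gives (28).

**Large work:** The rates $\lambda_\pm$ are nonlinear CBFs, so $\lambda_\pm''<0$. Their derivatives decrease to zero from $\lambda_+'(0)=1$ and $\lambda_-'(0)=\infty$. Hence $w\lambda_\pm'(s_\pm)=1$ has a unique positive solution, for $w>1$ in the upper case and for all $w>0$ in the lower case.

On the vertical line through this point, the representation in Appendix A gives

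$$\operatorname{Re}\lambda_\pm(s_\pm+iy)-\lambda_\pm(s_\pm)=\int_0^\infty e^{-s_\pm u}(1-\cos yu)\,n_\pm(u)\,du>0\qquad(y\neq0).$$

This difference is quadratic near $y=0$ and grows like $|y|^{\alpha/2}$ at infinity. Laplace's method on that line therefore yields

$$p(\pm wt,t)\sim\frac{e^{-tI_\pm(w)}}{Q(s_\pm)\sqrt{2\pi tw|\lambda_\pm''(s_\pm)|}} .$$

For $w<1$, Eq. (24) gives $t^{-1}\log p(wt,t)\to0$, and $I_+(w)=0$ because $\lambda_+\le s$. This proves the limit in (29).

For $w\le1$ we have $r=I_-$. The bounds $s^\nu\le\lambda_-\le s^\nu+s$ give

$$0<\sup_s\,[ws^\nu-s]\le r(w)\le\sup_s\,[ws^\nu-(1-w)s],$$

and evaluating the suprema gives the first line of (30).

For $w>1$, inserting each maximizer into the other supremum gives $0<ws_+^\nu\le r(w)\le ws_-^\nu$. Since $\lambda_\pm'\sim(\alpha/2)s^{\alpha/2-1}$ at infinity, both maximizers are asymptotic to $(\alpha w/2)^{2/(2-\alpha)}$ as $w\to\infty$. This gives the second line of (30).
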